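\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{balancethm}{Balance Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\G{\Gamma}
\def\e{\varepsilon}

\title[A short proof of the quadratic isoperimetric inequality]
{A short proof of the quadratic isoperimetric inequality
for free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bridson and Groves that the
mapping torus of any automorphism of a finitely generated free group
has an at most quadratic Dehn function.
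\end{abstract}

\maketitle

\section*{Introduction}

An automorphism $\phi$ of a free group $F$ with finite basis $\A$
determines a \emph{mapping torus}
\[
F\rtimes_\phi\Z=\langle \A,\,t\mid t^{-1}at=\phi(a)\ \ (a\in\A)\rangle .
\]
The \emph{area} of a word representing $1$ in this group is the least
number of relations that must be applied to make it freely trivial.
Our subject is the growth of area as a function of length.

By work of Bestvina--Feighn \cite{BF} and Brinkmann \cite{Br1}, the
growth is linear when $\phi$ has no non-trivial periodic conjugacy
class. Macura \cite{Ma} obtained a quadratic bound for automorphisms of
polynomial growth, a class that includes Gersten's example of a mapping
torus that is not CAT(0) \cite{Ge}. The general case was settled by
Bridson and Groves in the monograph \cite{BG}. We give a new proof of
their theorem.

\begin{mainthm}[Bridson--Groves]
For every automorphism $\phi$ of a finitely generated free group $F$
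there is a constant $K$ such that each word of length $n$ representing
$1$ in $F\rtimes_\phi\Z$ has area at most $Kn^2$.
\end{mainthm}

Two routes to this theorem are known. The original one bounds the length
of a $t$-corridor in a van Kampen diagram by following its edges through
the diagram and accounting for each way in which they can be cancelled.
The second and shorter route appears in Gautero--Lustig \cite{GL}, where
it is credited to Bridson. One shows that $F\rtimes_\phi\Z$ is
hyperbolic relative to the mapping tori of its polynomially growing
subgroups; complete proofs of this were given by Ghosh \cite{Gh} and
Dahmani--Li \cite{DL}, using train tracks together with combination
theorems. One then quotes Macura's theorem for the peripheral subgroups
and Farb's theorem \cite{Fa} on the Dehn functions of relatively
hyperbolic groups.

We replace the geometry in both arguments by one inequality in $F$.

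\begin{definition*}
A \emph{gauge} for $\phi$ is a function $N:F\to[0,\infty)$ such that,
for some constant $C$ and all $u,v,w\in F$,
\[
N(uv)\le N(u)+N(v)\qquad\text{and}\qquad N(\phi(w))\le N(w)+C .
\]
We call $\phi$ \emph{balanced} if there are gauges $N_+$ for $\phi$ and
$N_-$ for $\phi^{-1}$ with
\[
|w|\le N_+(w)+N_-(w)\qquad\text{for all }w\in F .
\]
\end{definition*}

\begin{balancethm}
Every automorphism of a finitely generated free group is balanced.
\end{balancethm}

Informally, $N_+$ pays for the part of a word that will not grow in the
future, and $N_-$ for the part that was no longer in the past. For
example, the automorphism $[a\mapsto a,\ b\mapsto ba]$ adds $1$ to each
exponent $k_j$ in $ba^{k_1}ba^{k_2}\cdots ba^{k_m}$. One charges the
negative exponents to $N_+$ and the positive ones to $N_-$.

The Main Theorem follows from the Balance Theorem in about a page. So do
the Bracketing Theorem of \cite{BG} and Brinkmann's convexity theorem
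\cite{Br2}. The one substantial result that we assume is the existence
of the improved relative train track maps of Bestvina, Feighn and Handel
\cite{BFH}, with their basic splitting properties. This is also the
starting point of \cite{BG}. Otherwise we need only bounded cancellation
\cite{Co} and M.~Hall's separability theorem \cite{Ha}. In particular we
use no combination theorem and no relative hyperbolicity, and Macura's
theorem is reproved along the way.

Several of the ideas have earlier sources. The reduction to a linear
bound on corridors comes from \cite{BG}, and the exchange of chords in
Section \ref{s:corridors} is an algebraic form of the bounded
singularities argument there. Treating polynomial growth first follows
\cite{GL,Gh,DL}. The splitting used in Section \ref{s:triangular} is
standard in that setting (see \cite{Hag}), and our slow subgroups are
versions of the polynomial subgroups of \cite{Le,GL}. Theorem
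\ref{t:halving} is a relative flaring estimate of the kind proved in
\cite{GL,Gh,DL,Gu}, and it rests on the persistence of long legal
segments, as in \cite{BFH0,Br1}. The projection argument in Section
\ref{s:extend} is Mitra's \cite{Mi}, and the use of a Lyapunov function
to express hyperbolicity is borrowed from dynamics \cite{Lew}. What is
new, as far as we know, is the notion of balance and the two
constructions of gauges, in Sections \ref{s:triangular} and
\ref{s:proof}.

The paper has three parts. In Part 1, which is elementary, we deduce the
Main Theorem from the Balance Theorem and prove the latter for
triangular automorphisms. Part 2 contains everything that involves train
tracks. In Part 3 the two are combined.

\subsection*{Conventions}
Elements of $F$ are identified with reduced words, and subwords may be
empty. A \emph{concatenation} is a product in which nothing cancels. We
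write $O(1)$ for a quantity bounded independently of the words or paths
under discussion. Two facts will be used repeatedly, both for words and
for edge-paths in graphs.

\smallskip\noindent\emph{Survivors.} Fix a free reduction of a product
$w_1\cdots w_n$ of reduced words. The letters of $w_i$ that survive form
a subword $c_i$, and the product equals the concatenation
$c_1\cdots c_n$. In the tree, $c_i$ is a segment that the geodesic of
the $i$-th factor and the geodesic of the product both traverse, in the
same direction.

\smallskip\noindent\emph{Bounded cancellation} \cite{Co}. For each
automorphism $\psi$ of $F$, or homotopy equivalence $\psi$ of a finite
graph, there is an integer $B\ge1$ such that
$|\psi(uv)|\ge|\psi(u)|+|\psi(v)|-2B$ for every concatenation $uv$.

\part{Gauges, Corridors and Triangular Automorphisms}
\renewcommand{\thesection}{1.\arabic{section}}
\setcounter{section}{0}

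After recording some formal properties of gauges, we show that balance
gives a linear bound on the length of corridors. We then prove that
triangular automorphisms are balanced.

\section{Gauges and Potentials}

Sums and positive multiples of gauges are gauges, and so are positive
constants. To prove that $\phi$ is balanced it is therefore enough to
find gauges with $|w|\le K(1+N_+(w)+N_-(w))$ for some $K$. In
particular, balance does not depend on the basis. By subadditivity,
multiplying $w$ on either side by a word of bounded length changes the
value of a gauge by $O(1)$.

\begin{lemma}\label{l:formal}
\begin{enumerate}
\item Automorphisms in the same outer class have the same gauges.
\item If $\phi$ is balanced and $P=\phi(P)$ is a finitely generated
subgroup, then $\phi|_P$ is balanced.
\item For $p\ge1$, $\phi$ is balanced if and only if $\phi^p$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
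Item (1) follows from the preceding remark. For (2), restrict the gauges
to $P$, which is undistorted in $F$. For (3), a gauge for $\phi^{\pm1}$
is a gauge for $\phi^{\pm p}$. Conversely, if $N$ is a gauge for
$\phi^{\pm p}$, then $\sum_{j=0}^{p-1}N\circ\phi^{\pm j}$ is a gauge for
$\phi^{\pm1}$ that dominates $N$.
\end{proof}

It will be important to have a more flexible notion, which allows
negative values.

\begin{definition}
A function $\Theta:F\to\mathbb R$ is a \emph{potential} for $\phi$ if
there is a constant $C$ such that
\begin{enumerate}
\item[(a)] $\Theta(uv)\le\Theta(u)+\Theta(v)+C$ for every concatenation
$uv$;
\item[(b)] multiplying $w$ by a letter on either side changes
$\Theta(w)$ by at most $C$;
\item[(c)] $\Theta(\phi(w))\le\Theta(w)+C$ for every $w$.
\end{enumerate}
A function $N$ is \emph{monotone} if $N(v)\le N(w)$ whenever $v$ is a
subword of $w$.
\end{definition}

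\begin{lemma}[Envelope Lemma]
Every potential for $\phi$, and in particular every gauge, is bounded
above by a monotone gauge for $\phi$.
\end{lemma}

\begin{proof}
Let $N(w)=C+\max\Theta(v)$, the maximum being over the subwords $v$ of
$w$. This is monotone, and it is non-negative because (a) gives
$\Theta(1)\ge-C$. A subword of a product $ww'$ is the concatenation of a
subword of $w$ and a subword of $w'$, so $N$ is subadditive by (a).

Let $w=a_1\cdots a_n$ and let $v$ be a subword of $\phi(w)$. Then $v$ is
represented by a stretch of the unreduced word
$\phi(a_1)\cdots\phi(a_n)$. Thus $v=x\phi(u)y$, where $u$ is a subword
of $w$ and $x,y$ have bounded length. By (b) and (c),
$\Theta(v)\le\Theta(u)+O(1)$. Hence $N(\phi(w))\le N(w)+O(1)$.
\end{proof}

\section{The Length of Corridors}\label{s:corridors}

Let $W$ be a word in the letters $(\A\cup\{t\})^{\pm1}$ that represents
$1$ in $F\rtimes_\phi\Z$, and write it around a circle. A \emph{pairing}
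of $W$ is a family of disjoint chords, each joining a letter $t^{-1}$ to
a letter $t$, that uses every occurrence of $t^{\pm1}$. Pairings exist
because $t$ has exponent sum zero in $W$. The chords play the role of
the $t$-corridors in a van Kampen diagram.

A chord determines a cyclic permutation $t^{-1}UtV$ of $W$. The words
$U$ and $V$ represent elements $u,v\in F$ with $\phi(u)v=1$, and we
define the \emph{length} of the chord to be
\[
|u|=|\phi^{-1}(v)| .
\]
This depends only on the endpoints of the chord.

\begin{lemma}\label{l:area}
The area of $W$ is at most the total length of any pairing.
\end{lemma}

\begin{proof}
If there are no chords, $W$ is freely trivial. Otherwise there is a
chord for which $U$ or $V$ contains no $t^{\pm1}$. Applying $|u|$
relations, we replace $t^{-1}Ut$ by $\phi(u)$ in the first case and
$tVt^{-1}$ by $u^{-1}$ in the second. The other chords keep their
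lengths, and we conclude by induction.
\end{proof}

\begin{theorem}[Corridors are short]\label{t:corridors}
If $\phi$ is balanced, there is a constant $C$ such that, for all $W$,
every chord in a pairing of least total length has length at most
$C|W|$.
\end{theorem}

\begin{proof}
We may assume that the gauges $N_\pm$ are monotone. Replacing
$N_\pm(w)$ by $N_\pm(w)+N_\pm(w^{-1})$ and then resetting the value at
$1$, we may also assume that $N_\pm(w)=N_\pm(w^{-1})$ and $N_\pm(1)=0$.
Write $\|w\|=|\phi^{-1}(w)|$ and let $B$ be a bounded cancellation
constant for $\phi^{-1}$. Choose $C$ so that
$N_\pm(\phi^{\pm1}(w))\le N_\pm(w)+C$ for all $w$, and so that
$N_\pm(c)\le C$ whenever $|c|\le4B$ or $\|c\|\le4B$. We claim that for
every chord
\begin{equation}\label{e:sides}
N_+(u)\le C|U|\qquad\text{and}\qquad N_-(v)\le C|V| .
\end{equation}
This suffices, since it gives
$|u|\le N_+(u)+N_-(\phi^{-1}(v))\le C(|U|+|V|+1)$.

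We prove the second inequality by induction on $|V|$. Cut $V$ into
\emph{factors}: the maximal subwords whose first and last letters are
joined by a chord, and the remaining letters. Each factor $Z$ represents
an element $b\in F$, and $v$ is the product of these elements. So $v$ is
a concatenation of survivors, one subword $c$ from each $b$, and it is
enough to show that $N_-(c)\le C|Z|$.

This is clear if $Z$ is a letter or $c$ is empty. If $Z=tV't^{-1}$, then
$b=\phi^{-1}(v')$, where $V'$ represents $v'$, and induction gives
$N_-(c)\le N_-(b)\le C|V'|+C$.

In the remaining case $Z=t^{-1}U't$, and the chord of $Z$ has length
$\|b\|$. Write
\[
tVt^{-1}=tV_1t^{-1}\;U'\;tV_2t^{-1},\qquad v=v_1bv_2 .
\]
We obtain another pairing by exchanging the chords around $V$ and $U'$
for chords around $V_1$ and $V_2$. By minimality,
$\|v\|+\|b\|\le\|v_1\|+\|v_2\|$. On the other hand, $b$ is a
concatenation $b_1cb_2$, and $v$ is the concatenation of the reduced
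words $v_1b_1$, $c$ and $b_2v_2$. Bounded cancellation gives
\begin{align*}
\|v\|+\|b\|&\ge\|v_1b_1\|+\|b_1\|+\|b_2v_2\|+\|b_2\|+2\|c\|-8B\\
&\ge\|v_1\|+\|v_2\|+2\|c\|-8B .
\end{align*}
Hence $\|c\|\le4B$ and $N_-(c)\le C$.

The first inequality in \eqref{e:sides} is proved in the same way, with
$t$ and $t^{-1}$ interchanged and with $N_+$ and $|\cdot|$ in place of
$N_-$ and $\|\cdot\|$.
\end{proof}

There are at most $|W|/2$ chords, so by Lemma \ref{l:area} the area of
$W$ is at most $C|W|^2/2$. \emph{Thus the Main Theorem follows from the
Balance Theorem.} Reading the chords as brackets in $W$, one also
obtains the Bracketing Theorem of \cite{BG}.

\section{Triangular Automorphisms}\label{s:triangular}

We call $\phi$ \emph{triangular} if $F$ has a basis $a_1,\dots,a_n$ with
$\phi(a_i)\in a_i\langle a_1,\dots,a_{i-1}\rangle$ for all $i$. In order
to argue by induction we prove slightly more than balance. A
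\emph{twist} of $\phi$ is a bijection of $F$ of the form
$\tau(w)=x\phi(w)y$ with $x,y\in F$. If $N_\pm$ are gauges for
$\phi^{\pm1}$, then for each twist $\tau$ we have
\begin{equation}\label{e:twist}
N_\pm(\tau^{\pm1}w)\le N_\pm(w)+O(1).
\end{equation}

\begin{proposition}\label{p:triangular}
If $\phi$ is triangular, then there are gauges $N_\pm$ for $\phi^{\pm1}$
with the following property. For every twist $\tau$ there is a constant
$K$ such that
\begin{equation}\label{e:strong}
|w|\le K\big(1+N_+(\tau^{-k}w)+N_-(\tau^{l}w)\big)
\end{equation}
for all $w\in F$ and all $k,l\ge0$. In particular, $\phi$ is balanced.
\end{proposition}

\begin{proof}
We induct on the rank, the trivial group being obvious. Write
$F=F'*\langle e\rangle$, where $e=a_n$ and $\phi(e)=eu$ with $u\in F'$.
Let $N'_\pm$ be the gauges that induction provides for $\phi|_{F'}$. By
the Envelope Lemma we may take them to be monotone.

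Each $w\in F$ is uniquely a concatenation
$w_0e^{\e_1}w_1\cdots e^{\e_m}w_m$ with $\e_j=\pm1$ and
\emph{syllables} $w_j\in F'$. We write $m(w)=m$. If
$\tau(w)=x\phi(w)y$ with $x,y\in F'$, then
\begin{equation}\label{e:syllables}
\tau^i(w)=\tau_0^i(w_0)\,e^{\e_1}\,\tau_1^i(w_1)\cdots
e^{\e_m}\,\tau_m^i(w_m)\qquad(i\in\Z),
\end{equation}
where the $\tau_j$ are twists of $\phi|_{F'}$ taken from a finite list
that depends only on $\tau$. For $0<j<m$, the twist $\tau_j$ depends
only on the adjacent signs: it applies $\phi$, then multiplies on the
left by $u$ if $\e_j=1$ and on the right by $u^{-1}$ if $\e_{j+1}=-1$.
When the signs are opposite, $\tau_j$ fixes $1$. Hence
\eqref{e:syllables} is a concatenation.

\smallskip\noindent\emph{The gauges.} Define the cost of a syllable by
\[
c^\pm_j=\begin{cases}
N'_\pm(w_j)&\text{if $j=0$ or $j=m$},\\[2pt]
\inf_{i\ge0}N'_\pm(\tau_j^{\mp i}w_j)&\text{if }0<j<m .
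\end{cases}
\]
Let $\Theta_\pm(w)=m+\sum_{j=0}^mc_j^\pm$, and let $N_\pm(w)$ be the
maximum of $\Theta_\pm$ over the subwords of $w$. Note that
$N_\pm(w)\ge m(w)$.

When two words are concatenated, two end syllables merge into a syllable
whose cost is at most the sum of theirs, and the other costs are
unchanged. So $\Theta_\pm$ is subadditive on concatenations, and $N_\pm$
is subadditive as in the Envelope Lemma. Since $N'_\pm$ is monotone, the
maximum defining $N_\pm(\phi^{\pm1}(w))$ is attained on a subword that
begins and ends with whole syllables. Compare this with the
corresponding subword of $w$, using \eqref{e:syllables}. The cost of an
interior syllable has not increased, as the infimum is now over a larger
set. The cost of each end syllable has increased by at most a constant,
by \eqref{e:twist}. Thus $N_\pm$ is a gauge for $\phi^{\pm1}$.

\smallskip\noindent\emph{Twists with $x,y\in F'$.} By
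\eqref{e:syllables}, the $j$-th syllable contributes at least
$\inf_{i\ge0}N'_+(\tau_j^{-i}w_j)$ to $\Theta_+(\tau^{-k}w)$, and at
least $\inf_{i\ge0}N'_-(\tau_j^{i}w_j)$ to $\Theta_-(\tau^lw)$. By
induction, $|w_j|$ is at most a constant times one plus the sum of these
two infima. Summing over $j$ gives \eqref{e:strong}. In particular,
\eqref{e:strong} holds for $\tau=\phi$.

\smallskip
For a general twist we use the Bass--Serre tree $T$ with vertex set
$F/F'$ and one oriented edge from $wF'$ to $weF'$ for each $w\in F$. The
group $F$ acts freely on the edges, and $m(w)=d(o,wo)$ for the vertex
$o=F'$. The formula $\Phi(wF')=\phi(w)F'$ defines an
orientation-preserving automorphism of $T$ with
$\Phi w\Phi^{-1}=\phi(w)$. Put $\alpha=x\Phi$ and $\beta=y^{-1}\Phi$, so
that $\tau^i(w)=\alpha^iw\beta^{-i}$. The translation lengths
$\lambda_\alpha$ and $\lambda_\beta$ are integers.

\smallskip\noindent\emph{Twists with $\lambda_\alpha=\lambda_\beta=0$.}
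Here $\alpha$ fixes a vertex $po$ and $\beta$ fixes a vertex $qo$, so
$x'=p^{-1}x\phi(p)$ and $y'=\phi(q)^{-1}yq$ lie in $F'$. The
substitution $w\mapsto p^{-1}wq$ conjugates $\tau$ to the twist
$w\mapsto x'\phi(w)y'$, and it changes each term of \eqref{e:strong} by
$O(1)$. So the previous case applies.

\smallskip\noindent\emph{The remaining twists.} We claim that if
$\tau(w)\ne w$ and $i\ge0$, then
\begin{equation}\label{e:diverge}
i\le m(w)+m(\tau^iw)+O(1).
\end{equation}
Let $s=m(w)+m(\tau^iw)$ and consider the segments $I=[o,\alpha^{-i}o]$
and $I'=[wo,w\beta^{-i}o]$. Their initial points are $m(w)$ apart, their
terminal points are $m(\tau^iw)$ apart, and their lengths are
$i\lambda_\alpha+O(1)$ and $i\lambda_\beta+O(1)$. This proves
\eqref{e:diverge} if $\lambda_\alpha\ne\lambda_\beta$.

Suppose that $\lambda_\alpha=\lambda_\beta\ge1$. The segments $I$ and
$I'$ traverse a common segment of length at least $|I|-s$ in the same
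direction. Apart from bounded portions at their ends, they lie on the
axes of $\alpha^{-1}$ and $w\beta^{-1}w^{-1}$ respectively. So if $i-s$
exceeds a certain constant, these two translations agree on some edge.
Then $\tau(w)w^{-1}=\alpha w\beta^{-1}w^{-1}$ is an element of $F$ that
fixes an edge, whence $\tau(w)=w$. The claim is proved.

If $\tau(w)=w$, then \eqref{e:strong} follows from the case $\tau=\phi$,
$k=l=0$. If not, we apply \eqref{e:diverge} to $\tau^{-k}w$ and get
\[
k+l\le N_+(\tau^{-k}w)+N_-(\tau^lw)+O(1).
\]
By \eqref{e:twist}, $N_+(w)+N_-(w)$ exceeds
$N_+(\tau^{-k}w)+N_-(\tau^lw)$ by at most a constant times $k+l$. So
\eqref{e:strong} again follows from the case $\tau=\phi$, $k=l=0$.
\end{proof}

\part{Train Tracks and Relative Length}
\renewcommand{\thesection}{2.\arabic{section}}
\setcounter{section}{0}

In this part we attach two numbers to a path in a train track graph. The
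first, $g$, counts segments that are certain to grow exponentially. The
second, $\ell$, is a length in which a segment of a polynomially growing
path counts as one step. The aim is Theorem \ref{t:halving}, which says
that a fixed iterate halves $\ell$ up to an error controlled by $g$.

\section{What We Need from Train Tracks}

Let $f:\G\to\G$ be a homotopy equivalence of a finite connected graph
that sends vertices to vertices and edges to edge-paths. By a
\emph{path} we mean a reduced edge-path, possibly trivial; a trivial
path is deemed to lie in every subgraph. Products $\sigma\sigma'$ and
\emph{iterates} $f^k\sigma$ are always tightened, and $\bar\sigma$ is
the reverse of $\sigma$. A concatenation $\sigma_1\cdots\sigma_n$ is a
\emph{splitting}, with \emph{terms} $\sigma_i$, if
$f^k\sigma_1\cdots f^k\sigma_n$ is a concatenation for every $k\ge0$.

\begin{theorem}[Bestvina--Feighn--Handel]\label{t:BFH}
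Every outer automorphism of $F$ has a positive power represented by a
map $f:\G\to\G$ as above, with invariant subgraphs
$\emptyset=\G_0\subset\G_1\subset\dots\subset\G_\omega=\G$, such that
$f$ sends every vertex to a fixed vertex and each \emph{stratum} $H_r$
(the set of edges of $\G_r$ not in $\G_{r-1}$) is of one of three kinds.
\begin{enumerate}
\item[(Z)] \emph{Zero.} Here $f(\G_r)\subset\G_{r-1}$, and $H_{r+1}$ is
exponential.
\item[(P)] \emph{Parabolic.} The stratum is one edge $E$ with fixed
endpoints, and $fE$ has a splitting $Eu$ with $u$ in $\G_{r-1}$. Every
path in $\G_r$ splits into paths of the form $\gamma$, $E\gamma$,
$\gamma\bar E$ or $E\gamma\bar E$, with $\gamma$ in $\G_{r-1}$. Unless
$|f^kE|$ grows at most linearly, every path in $\G_r$ that crosses $E$
has an iterate with a splitting in which $E$ or $\bar E$ is a term.
\item[(E)] \emph{Exponential.} For each $e\in H_r$, the path $fe$ splits
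into edges of $H_r$ and paths in $\G_{r-1}$; at least three terms,
including the first and the last, are edges of $H_r$. There is a finite
set $\mathcal N_r$ of paths $\rho$ with $f\rho=\rho$ such that every
path in $\G_r$ has an iterate that splits into edges of $H_r$, paths in
$\G_{r-1}$ and members of $\mathcal N_r$.
\end{enumerate}
\end{theorem}

We indicate where each clause is to be found. The statements about
vertices, zero strata and the splitting $Eu$ belong to
\cite[Theorem 5.1.5]{BFH}. The second sentence of (P) is
\cite[Lemma 4.1.4]{BFH}. The third is item ne-(iii) of Theorem 5.1.5,
applied to the shortest initial subpath containing $E$ that splits off
from $E\gamma$ or $E\gamma\bar E$ at a point of $\gamma$, or to the
whole path if there is no such point. (The exceptional alternative in
ne-(iii) requires $fu=u$.)

In (E), the image of an edge is $r$-legal and begins and ends in $H_r$,
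and an $r$-legal path splits into edges of $H_r$ and lower paths by
\cite[Lemma 5.8]{BH}. For $\sigma$ in $\G_r$, the number of illegal
turns of $f^k\sigma$ in $H_r$ is eventually constant. From then on,
\cite[Lemmas 4.2.5 and 4.2.6]{BFH} split $f^k\sigma$ into $r$-legal
paths and members of a finite invariant set. After further iteration
these members are periodic, hence fixed, and as usual one subdivides
$\G$ at their endpoints. Finally, all of the clauses persist when $f$ is
replaced by a power, and this provides the three edges in (E).

\emph{We fix such a map $f$ for the rest of Part 2}, together with a
bounded cancellation constant $B$. Subpaths of a path are called
\emph{disjoint} if they overlap in no edge. Bounded cancellation has the
following consequence.
\begin{itemize}
\item[$(*)$] If $\sigma_1,\dots,\sigma_n$ are disjoint subpaths of
$\sigma$, then the paths $f\sigma_i$, each with $B$ edges removed from
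both ends, appear as disjoint subpaths of $f\sigma$.
\end{itemize}

\section{Germs and Slow Paths}

\begin{definition}
A \emph{germ} is a path that, for some exponential stratum $H_r$, splits
into edges of $H_r$ and paths in $\G_{r-1}$, with at least $2B$ edges of
$H_r$. Let $g(\sigma)$ be the largest number of disjoint germs in
$\sigma$. A path is \emph{slow} if none of its iterates contains a germ.
\end{definition}

For any product we have $g(\sigma\sigma')\le g(\sigma)+g(\sigma')+1$,
and for a concatenation also $g(\sigma\sigma')\ge g(\sigma)+g(\sigma')$.
The image of a germ has at least $6B$ edges of $H_r$, so it still
contains two disjoint germs after $B$ edges are removed from each end.
By $(*)$,
\begin{equation}\label{e:double}
g(f\sigma)\ge2g(\sigma).
\end{equation}
Thus if $\sigma$ is not slow, $g(f^k\sigma)$ grows exponentially. It
follows that paths of polynomial growth are slow, and that products of
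slow paths are slow. The terms in a splitting of a slow path are slow,
and $\sigma$ is slow if and only if $f\sigma$ is.

\begin{definition}
A \emph{piece} is either an edge or a subpath of a slow path whose
endpoints are fixed by $f$. The \emph{relative length} $\ell(\sigma)$ is
the least number of pieces of which $\sigma$ is a concatenation.
\end{definition}

Non-trivial subpaths of pieces are pieces. Hence
$\ell(\sigma\sigma')\le\ell(\sigma)+\ell(\sigma')$ for any product, and
$\ell(\sigma\sigma')\ge\ell(\sigma)+\ell(\sigma')-1$ for a
concatenation.

\begin{lemma}[Tameness Lemma]\label{l:tame}
There are an integer $L\ge1$ and a finite set $\mathcal Q$ of slow paths
such that the following hold for every path $\sigma$.
\begin{enumerate}
\item For all sufficiently large $k$, each germ-free subpath of
$f^k\sigma$ has relative length at most $L$.
\item If $\sigma$ is slow, then $|f^k\sigma|$ grows at most
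polynomially, and for all sufficiently large $k$ the path $f^k\sigma$ is
a product of members of $\mathcal Q$ and their reverses.
\end{enumerate}
\end{lemma}

How large $k$ must be is allowed to depend on $\sigma$.

\begin{proof}
Call $\sigma$ \emph{$L$-tame} if it satisfies (1), and \emph{tame} if it
is $L$-tame for some $L$. We begin with three observations.
\begin{enumerate}
\item[(i)] Slow paths are $1$-tame. The product of an $L$-tame path and
an $L'$-tame path is $(L+L')$-tame.
\item[(ii)] Given finitely many tame paths, the germ-free subpaths of
\emph{all} their iterates have bounded relative length.
\item[(iii)] A path that splits into any number of $L$-tame terms is
$(2L+1)$-tame.
\end{enumerate}
The first two are immediate. For (iii), note that when $k$ is large the
$k$-th iterate of every term that is not slow contains a germ. A
germ-free subpath then consists of parts of the iterates of at most two
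terms, separated by the iterate of a string of slow terms, and the
latter is a single piece.

We now find $L$ and $\mathcal Q$ for the paths in $\G_r$, by induction
on $r$. We are free to replace $\sigma$ by an iterate, so zero strata
need no argument.

Suppose that $H_r$ is exponential and let $e\in H_r$. In $f^ke$, what
lies between successive edges of $H_r$ is an iterate of one of finitely
many paths, namely the maximal subpaths in $\G_{r-1}$ of the images of
edges of $H_r$. A germ-free subpath of $f^ke$ has fewer than $2B$ edges
of $H_r$, so $e$ is tame by (ii). Now (1) follows from (iii) and the
splitting in (E). If $\sigma$ is slow, each term of that splitting is a
member of $\mathcal N_r$ or a slow path in $\G_{r-1}$. So (2) holds once
$\mathcal N_r$ is added to $\mathcal Q$.

Suppose that $H_r=\{E\}$ is parabolic. Then $f^kE$ is the concatenation
\[
E\;u\;fu\cdots f^{k-1}u .
\]
By (i), (iii) and (P), item (1) will follow if $E$ is tame.

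If $u$ is slow, it grows polynomially, and hence so does $E$. Thus $E$
is slow and tame. Add to $\mathcal Q$ the edge $E$ and the finitely many
$f^ju$ that are not yet products of the required form. When a path
$E\gamma$, $\gamma\bar E$ or $E\gamma\bar E$ is slow, so is $\gamma$,
and (2) follows.

If $u$ is not slow, all but finitely many of the $f^ju$ contain germs. A
germ-free subpath of $f^kE$ therefore meets only boundedly many of the
$f^ju$, and $E$ is tame by (ii). Moreover $E$ is not slow and grows
exponentially, so by (P) no slow path in $\G_r$ crosses $E$. Thus (2)
holds by induction.
\end{proof}

\section{The Slow Subgroups}

For each fixed vertex $v$, the slow loops at $v$ form a subgroup
$S_v\le\pi_1(\G,v)$, and $f(S_v)=S_v$.

\begin{proposition}\label{p:slow}
The group $S_v$ is finitely generated, and the automorphism of it
induced by $f$ is balanced.
\end{proposition}

\begin{proof}
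Let $Q\le S_v$ consist of the loops at $v$ that are products of members
of $\mathcal Q$ and their reverses. It is the image of the fundamental
group of a finite graph, so it is finitely generated. By Lemma
\ref{l:tame}(2), $f^k(Q)\le Q$ for all large $k$. These two subgroups
then have the same image in every finite characteristic quotient of
$\pi_1(\G,v)$. Finitely generated subgroups of free groups are separable
\cite{Ha}, so $f^k(Q)=Q$. For $\sigma\in S_v$ and large $k$ we now have
$f^k\sigma\in Q=f^k(Q)$, and hence $\sigma\in Q$. So $S_v=Q$.

We may assume that $S_v\ne1$. By Lemma \ref{l:tame}(2), the induced
automorphism $\psi$ of $S_v$ has polynomial growth. Apply Theorem
\ref{t:BFH} to $\psi$ to obtain $f':\G'\to\G'$. There is no exponential
stratum: otherwise some germ would lie in the core of $\G'$, hence in a
loop, and this loop would grow exponentially by \eqref{e:double}. So
there is no zero stratum either. Thus all vertices are fixed, and the
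edges $E_1,\dots,E_n$ of $\G'$ satisfy $f'E_i=E_iu_i$, with $u_i$ a word
in the earlier edges.

These formulae define a triangular automorphism of the free group on
$E_1,\dots,E_n$. It preserves the subgroup of loops at a vertex of
$\G'$, and its restriction to this subgroup is in the outer class of a
power of $\psi$. Proposition \ref{p:triangular} and Lemma \ref{l:formal}
show that $\psi$ is balanced.
\end{proof}

Let $X$ be the universal cover of $\G$. Declare two lifts of fixed
vertices to be in the same \emph{class} if the geodesic between them
projects to a slow path. This is an equivalence relation, with finitely
many classes up to deck transformations. The \emph{hull} of a class is
the subtree that it spans. Every segment in a hull extends to a geodesic
between points of the class, and so projects to a piece. Conversely,
every lift of a piece with more than one edge lies in a hull.

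The stabiliser of a class has finitely many orbits on that class, and it
is a copy of some $S_v$. Being finitely generated, it acts cocompactly
on the hull. We may therefore fix $D\ge1$ such that each hull lies in
the $D$-neighbourhood of its class and
\begin{equation}\label{e:piece}
\begin{gathered}
\text{every piece is a product }\delta\eta\delta',\\
\text{where }|\delta|,|\delta'|\le D\text{ and }\eta\in S_v
\text{ for some }v.
\end{gathered}
\end{equation}
In particular, the image of a piece has bounded relative length, so
$\ell(f\sigma)$ is at most a constant times $\ell(\sigma)$.

\section{The Halving of Relative Length}

The Tameness Lemma can be applied at a common time $k$ to all paths of
bounded length. It does not give a common time for paths of bounded
\emph{relative} length, because pieces can be arbitrarily long. The next
lemma deals with this: two long pieces that are close together create a
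germ between them.

An \emph{$(n,n')$-junction} is a geodesic $[p,x]\cup[x,x']\cup[x',p']$
in $X$ whose middle segment has length at most $n$, and whose outer
segments have length $n'$ and lie in the hulls of two different classes.

\begin{lemma}[Junction Lemma]
For every $n$ there are $k$ and $n'$ such that, if a lift of $\sigma$
contains $s$ disjoint $(n,n')$-junctions, then $g(f^k\sigma)\ge s$.
\end{lemma}

\begin{proof}
Choose $k$ so that $g(f^k\delta)\ge3$ for every path $\delta$ of length
at most $n+2D$ that is not slow. Let $h:X\to X$ be a lift of $f^k$.

Given a junction with classes $Y\ne Y'$, choose $y,z\in Y$ within $D$ of
$x,p$ respectively, and $y',z'\in Y'$ within $D$ of $x',p'$. The segment
$[y,y']$ is not slow, so $[hy,hy']$ contains three disjoint germs. It is
also a concatenation of subsegments of $[hy,hz]$, $[hz,hz']$ and
$[hz',hy']$. The first and last of these are germ-free, so the middle
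germ lies in $[hz,hz']$.

This germ lies in a ball about $hx$ whose radius is independent of $n'$,
and the distances $d(hz,hp)$ and $d(hz',hp')$ are also bounded
independently of $n'$. Since $h$ is a quasi-isometry, we can take $n'$
so large that the germ lies in $[hp,hp']$, further from both ends than
the bounded cancellation constant of $f^k$. Now apply $(*)$ to $f^k$.
\end{proof}

\begin{theorem}[Halving Theorem]\label{t:halving}
There are constants $M\ge1$ and $C_0$ such that for every path $\sigma$,
\[
\ell(f^M\sigma)\le\tfrac12\,\ell(\sigma)+C_0\big(g(f^M\sigma)+1\big).
\]
\end{theorem}

\begin{proof}
Let $R=32(L+1)$. We define scales $D=D_0<D_1<\dots<D_R$. Given $D_i$,
let $k_i$ and $n_i'$ be the constants of the Junction Lemma for
$n=RD_i$, and choose $D_{i+1}>\max\{D_i,2n'_i\}$. Call a path
\emph{good} if it is slow or has length at most $RD_R$. Choose
$M\ge\max\{1,k_0,\dots,k_{R-1}\}$ so that the conclusion of Lemma
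\ref{l:tame}(1) holds at $k=M$ for all good paths. (For slow paths it
holds at every $k\ge1$.)

If $\beta$ is a subpath of the $M$-th iterate of a good path, then
\begin{equation}\label{e:good}
\ell(\beta)\le(L+1)(g(\beta)+1).
\end{equation}
To see this, repeatedly cut off the shortest initial subpath that
contains a germ. This can be done at most $g(\beta)$ times, each part
removed is a germ-free path followed by an edge, and what remains is
germ-free.

Now write $\sigma$ as a concatenation of $m=\ell(\sigma)$ pieces, and
put $G=g(f^M\sigma)$. For some $i<R$, at most $m/R$ of the pieces have
length in $(D_i,D_{i+1}]$. Mark these pieces, and also mark every $R$-th
piece. The number of marked pieces is $\mu\le2m/R$. The unmarked pieces
form at most $\mu+1$ runs, each of fewer than $R$ pieces. Every unmarked
piece is either \emph{short}, of length at most $D_i$, or \emph{long},
of length greater than $D_{i+1}$. Let $s$ be the number of long ones.

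Lift $\sigma$ to $X$. Two successive long pieces in the same run are at
most $RD_i$ apart. They lie in the hulls of different classes, since
otherwise they and the pieces between them would form a single piece,
contradicting the minimality of $m$. Each such pair therefore gives an
$(RD_i,n_i')$-junction, and these junctions are disjoint because
$D_{i+1}>2n'_i$. By the Junction Lemma and \eqref{e:double},
\[
s-\mu-1\le g(f^{k_i}\sigma)\le G .
\]

By \eqref{e:piece}, each of the $s+\mu$ long or marked pieces is a
product of three good paths. The rest of $\sigma$ consists of at most
$s+\mu+1$ strings of short pieces, and these are good. So $\sigma$ is a
product of at most
\[
4(s+\mu)+1\le4G+16m/R+5
\]
good paths. The path $f^M\sigma$ is a concatenation of survivors
$\beta$, one from the $M$-th iterate of each, and $\sum g(\beta)\le G$.
Summing \eqref{e:good} gives
\[
\ell(f^M\sigma)\le(L+1)(5G+16m/R+5)=\tfrac12m+5(L+1)(G+1).\qedhere
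\]
\end{proof}

We shall use the theorem in the following form.

\begin{corollary}\label{c:lyapunov}
The function $\Lambda=4C_0\,g-2\ell$ is additive on concatenations up to
an error $O(1)$, and for every path $\sigma$,
\[
\Lambda(f^M\sigma)-\Lambda(\sigma)\ge\ell(\sigma)-2C_0 .
\]
\end{corollary}

\begin{proof}
Both $g$ and $\ell$ are additive on concatenations to within $1$. By
\eqref{e:double}, the left-hand side of the inequality is at least
$2C_0\,g(f^M\sigma)-2\ell(f^M\sigma)+2\ell(\sigma)$, and the Halving
Theorem applies.
\end{proof}

\part{Arbitrary Automorphisms}
\renewcommand{\thesection}{3.\arabic{section}}
\setcounter{section}{0}

We have gauges on the slow subgroups, and the obvious way to measure a
general word is to cut it into pieces and add up their gauges. The sum
need not be a gauge, because each application of $\phi^{\pm1}$ costs a
constant for every piece. But the number of pieces is comparable to
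$\ell$, and $\Lambda$ increases by about that much at each step. So we
subtract a multiple of $\Lambda$ from the forward sum and add the same
multiple to the backward sum. This repairs both, and does not change
their total.

\section{Extending Gauges}\label{s:extend}

\begin{lemma}\label{l:extend}
Let $P=\phi(P)$ be a finitely generated subgroup of $F$ and let $N$ be a
gauge for $\phi|_P$. Then there is a gauge $\tilde N$ for $\phi$ with
$\tilde N\ge N$ on $P$.
\end{lemma}

\begin{proof}
Work in the Cayley tree of $F$, where the subtree spanned by $P$ lies in
a bounded neighbourhood of $P$. For $x\in F$, let $x^*$ be the closest
point of this subtree and let $\pi(x)$ be a closest element of $P$. Then
$x^*$ lies on every geodesic from $x$ to $P$, and $d(x^*,\pi(x))=O(1)$.
In particular $d(\pi(x),\pi(xa))=O(1)$ for each letter $a$.

By bounded cancellation, $\phi(x^*)$ is within a bounded distance of the
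geodesic from $\phi(x)$ to $\pi(\phi(x))$. It is also within a bounded
distance of $\phi(\pi(x))\in P$. For each point of that geodesic,
$\pi(\phi(x))$ is a closest element of $P$. Hence
$d\big(\phi(\pi(x)),\pi(\phi(x))\big)=O(1)$.

Define
\[
\tilde N(w)=\sup_{x\in F}N\big(\pi(x)^{-1}\pi(xw)\big).
\]
This is subadditive, and it is finite by the first paragraph. The second
paragraph gives $\tilde N(\phi(w))\le\tilde N(w)+O(1)$. Taking $x=1$
shows that $\tilde N\ge N$ on $P$.
\end{proof}

\section{Proof of the Balance Theorem}\label{s:proof}

By Lemma \ref{l:formal}, we may assume that $F=\pi_1(\G,v_0)$ and that
$\phi$ is induced by $f^M$, where $f$ and $M$ are as in Part 2 and $v_0$
is a fixed vertex. Take as a basis of $F$ the edges outside a maximal
tree. Every path in $\G$ then spells a reduced word, and each $w\in F$
is spelt by a unique loop at $v_0$. We use this loop to define $\ell(w)$
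and $\Lambda(w)$. When two words are concatenated, their loops cancel
only inside the tree. So $\Lambda$ is additive on concatenations of
words up to $O(1)$, and both $\Lambda$ and $-\Lambda$ satisfy conditions
(a) and (b) in the definition of a potential.

We identify $S_v$ with the subgroup of $F$ that it spells. After
composition with an inner automorphism, $\phi$ preserves $S_v$ and acts
on it as $f^M$ does.

Call a word a \emph{tile} if it is spelt by a piece. Letters are tiles,
as are subwords of tiles and elements of the groups $S_v$. Each $w$ is a
concatenation of at most $\ell(w)$ tiles. By \eqref{e:piece}, every tile
$c$ has the form $xhy$, where $h$ lies in some $S_v$ and $x,y$ have
bounded length. The same is then true of $\phi^{\pm1}(c)$.

Proposition \ref{p:slow} gives a pair of gauges on each of the finitely
many $S_v$. We extend these to $F$ by Lemmas \ref{l:extend} and
\ref{l:formal}, add them over $v$, and apply the Envelope Lemma. After
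scaling and adding a constant, we obtain monotone gauges $N_\pm$ for
$\phi^{\pm1}$ such that
\begin{equation}\label{e:tile}
|c|\le N_+(c)+N_-(c)\qquad\text{for every tile }c .
\end{equation}

Define
\[
\Psi_\pm(w)=\min\sum_jN_\pm(c_j),
\]
the minimum being over all \emph{tilings} of $w$, that is, expressions
of $w$ as a concatenation $c_1\cdots c_n$ of non-empty tiles. Tilings
can be restricted to subwords and can be concatenated. Therefore
$\Psi_\pm$ is monotone and subadditive.

For each sign, choose a minimising tiling of $w$ with as few tiles as
possible. No two consecutive tiles in it form a tile, since merging them
would not increase the sum. It follows that a subword of $w$ which is a
tile overlaps at most three tiles of the chosen tiling. This has two
consequences.

First, in the common refinement of the two chosen tilings, each tile of
either one is cut into at most three parts. Applying \eqref{e:tile} to
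the parts and using monotonicity, we get
\begin{equation}\label{e:total}
|w|\le3\big(\Psi_+(w)+\Psi_-(w)\big).
\end{equation}

Secondly, each chosen tiling has at most $3\ell(w)$ tiles. If $c$ is a
tile and $\phi^{\pm1}(c)=xhy$ as above, then
\[
\Psi_\pm(\phi^{\pm1}(c))\le N_\pm(h)+O(1)
\le N_\pm(\phi^{\pm1}(c))+O(1)\le N_\pm(c)+O(1).
\]
Summing over the chosen tiling, we see that
$\Psi_\pm(\phi^{\pm1}(w))-\Psi_\pm(w)$ is at most a constant times
$\ell(w)$. By the remark after \eqref{e:piece}, $\ell(w)$ is at most a
constant times $\ell(\phi^{-1}(w))$. So there is $A>0$ such that
\begin{align*}
\Psi_+(\phi(w))&\le\Psi_+(w)+A\,\ell(w),\\
\Psi_-(\phi^{-1}(w))&\le\Psi_-(w)+A\,\ell(\phi^{-1}(w)).
\end{align*}

Now put
\[
\Theta_+=\Psi_+-A\Lambda\qquad\text{and}\qquad\Theta_-=\Psi_-+A\Lambda .
\]
Corollary \ref{c:lyapunov}, applied to $w$ and to $\phi^{-1}(w)$, gives
\[
\Theta_\pm(\phi^{\pm1}(w))\le\Theta_\pm(w)+2AC_0 .
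\]
Thus $\Theta_\pm$ is a potential for $\phi^{\pm1}$, and by
\eqref{e:total} we have $|w|\le3(\Theta_+(w)+\Theta_-(w))$. The Envelope
Lemma replaces these potentials by gauges, so $\phi$ is balanced. This
proves the Balance Theorem and, by Section \ref{s:corridors}, the Main
Theorem. \qed

\section{Brinkmann's Inequality}

Bridson and Groves recover the main result of \cite{Br2} by
re-examining their proof. It follows directly from the statement of the
Balance Theorem.

\begin{corollary}[Brinkmann]
For every automorphism $\phi$ of $F$ there is a constant $K$ such that
\[
|\phi^i(w)|\le K\big(|w|+|\phi^n(w)|\big)
\]
for all $w\in F$ and $0\le i\le n$. The same holds for cyclically
reduced length.
\end{corollary}

\begin{proof}
A gauge is bounded above by a linear function of word length. So there
is a constant $K$ such that, for all $p\ge1$,
\[
|\phi^i(w^p)|\le N_+(\phi^i(w^p))+N_-(\phi^i(w^p))
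\le K\big(|w^p|+|\phi^n(w^p)|+n+1\big).
\]
Dividing by $p$ and letting $p\to\infty$ gives the inequality for
cyclically reduced length. As in \cite{Br2}, one passes to word length
by extending $\phi$ to $F*\langle a\rangle$ with $\phi(a)=a$ and
considering the cyclically reduced word $aw$.
\end{proof}

\end{document}
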